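\documentclass[aps,prl,preprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\mathe}{\mathrm{e}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HG}{\mathcal{H}_{\mathrm{G}}}
\newcommand{\GG}{\mathcal{G}}
\begin{document}

\title{Hamiltonian dynamics of the stochastic SIS model without moment closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluctuations change the average course of an epidemic. For the SIS model,
Nakamura and Martinez found that the mean and the inverse standard deviation
of the infected density obey Hamilton's equations, provided that the
population is infinite and the third cumulant is discarded. Later extensions
keep both approximations. Here we prove that no closure is needed. For
arbitrary initial distributions and time-dependent rates, the exact mean and
variance in an infinite population follow from a Hamiltonian with one degree
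of freedom. The earlier Hamiltonian is the special case of a distribution with
two equal atoms. For a population of finite size $N$ above threshold, we
construct corrected variables that obey Hamilton's equations to any prescribed
order in $1/N$. An exact Poisson bracket independent of the rates is
impossible at every finite $N$. Finally, we determine the earlier Hamiltonian
along the exact Markov chain, to accuracy $\ln N/N$ and uniformly for all
times. This explains its $\tau^{-1/2}$ decay, which had been left open, gives
its relaxation time, and shows that it rises again before extinction.
\end{abstract}

\maketitle

Compartmental equations describe an epidemic by a single trajectory
\cite{kermack}. Transmission and recovery are random events, however, and
outbreaks with the same parameters can follow different courses. Since
transmission is nonlinear, these differences affect the average. The equation
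for the mean prevalence contains the variance, the equation for the variance
contains the third cumulant, and so on. The usual remedy is a moment closure,
which cuts this hierarchy by assuming a shape for the distribution. Its error
is generally unknown \cite{nasell}. A structure found in closed equations may
therefore belong to the closure and not to the epidemic.

One such structure appears in the susceptible-infected-susceptible (SIS)
model. Starting from the gaussian closure of Ref.~\cite{nakamura18}, Nakamura
and Martinez showed that the mean density and the inverse standard deviation
are canonically conjugate \cite{NM}. In simulations of finite populations,
their Hamiltonian decayed as $\tau^{-1/2}$ at first and exponentially later.
They left open both the origin of the power law and the meaning of the
Hamiltonian. Esen \textit{et al.} allowed a time-dependent infection rate and
identified a Lie--Hamilton system \cite{esen}. Campoamor-Stursberg,
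Fern\'andez-Saiz and Herranz solved that system, embedded it in larger formal
families and studied its deformations \cite{CFH,FCH}. All these extensions
start from the gaussian equations for an infinite population. Other
Hamiltonian descriptions concern deterministic compartments
\cite{ballesteros,lachgar} or the paths of rare events \cite{dykman}, rather
than the moments of the distribution.

Here we show that the Hamiltonian structure belongs to the full moment
hierarchy. Our main result, Eq.~(\ref{eq:H}), is an exact Hamiltonian for the
infinite population. It covers any initial distribution and time-dependent
rates, and it contains the SIS Hamiltonian of Refs.~\cite{NM,esen} as one
special case. We then turn to finite populations. We extend Hamilton's
equations to all orders in $1/N$, Eq.~(\ref{eq:dressedeq}), and obtain the
whole time course of the Hamiltonian of Ref.~\cite{NM}, Eq.~(\ref{eq:law}).
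All results are analytical.

%=====================================================================
\textit{Model.}
Consider $N$ individuals under random mixing, with transmission rate
$\alpha>0$ and recovery rate $\gamma\ge0$. Both rates may vary continuously in
time. We use the time $\tau=\int_0^t\alpha\,dt'$, denote $d/d\tau$ by a dot,
and set $g=\gamma/\alpha$ and $\rho_0=1-g$. If $n$ individuals are infected,
the density $\rho=n/N$ jumps by $\pm1/N$ at rates $Nr_\pm(\rho)$, where
$r_+(x)=x(1-x)$ and $r_-(x)=gx$. The master equation is equivalent to
$d\av{h}/d\tau=\av{\GG h}$ for all functions $h$, with
\begin{equation}
\label{eq:generator}
\GG h(x)=N\sum_{\pm}r_\pm(x)\,[\,h(x\pm1/N)-h(x)\,].
\end{equation}
The drift and the noise intensity are
\begin{equation}
f(x)=r_+-r_-=x(\rho_0-x),\qquad D(x)=r_++r_-=x(1+g-x).
\end{equation}
Let $q=\av\rho$, and let $\sigma^2$ and $\kappa$ be the variance and third
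cumulant of $\rho$. Taking $h=x$ and $h=x^2$ gives
\begin{subequations}
\label{eq:moments}
\begin{align}
\label{eq:mean}
\dot q&=f(q)-\sigma^2,\\
\label{eq:var}
\frac{d\sigma^2}{d\tau}&=2f'(q)\,\sigma^2-2\kappa+\frac{\av D}{N}.
\end{align}
\end{subequations}

The gaussian equations omit the last two terms of Eq.~(\ref{eq:var}). With
$p=1/\sigma$, they are Hamilton's equations for \cite{NM}
\begin{equation}
\label{eq:HG}
\HG=qp(\rho_0-q)+\frac1p=\frac{f(q)}{\sigma}+\sigma .
\end{equation}
Along the exact dynamics with constant rates, Eqs.~(\ref{eq:moments}) give
\begin{equation}
\label{eq:balance}
\frac{d\HG}{d\tau}=\frac{\dot q}{\sigma^3}
\left(\kappa-\frac{\av D}{2N}\right).
\end{equation}
Thus two separate effects spoil the conservation of $\HG$: skewness and
demographic noise. The first persists in an infinite population, and we treat
it first.

%=====================================================================
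\textit{Compartmental equations without closure.}
As $N\to\infty$, each realization follows $\dot\rho=f(\rho)$ on bounded time
intervals \cite{EK}, while its initial value may be random. The moments
$\mu_k=\av{\rho^k}$ then obey
\begin{equation}
\label{eq:hierarchy}
\dot\mu_k=k\,(\rho_0\mu_k-\mu_{k+1}).
\end{equation}
We use the classical fact that $1/\rho$ satisfies a linear equation,
$d(1/\rho)/d\tau=1-\rho_0/\rho$. All realizations therefore move under one
common map. The same idea underlies the reduction of identical oscillators to
a few collective variables \cite{WS}.

Let $\rho(0)$ have any distribution on $[0,1]$ that is not concentrated at
zero. Choose two numbers $Q(0)$ and $P(0)$, and define the time-independent
random variable $Z=\mathe^{Q(0)}/\rho(0)-P(0)$, with $Z=+\infty$ when
$\rho(0)=0$. Substitution in the linear equation shows that
\begin{equation}
\label{eq:QP}
\rho(\tau)=\frac{\mathe^{Q(\tau)}}{Z+P(\tau)},\qquad
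\dot Q=\rho_0(\tau),\qquad \dot P=\mathe^{Q}.
\end{equation}
For $P>-\inf Z$, define
\begin{equation}
\label{eq:F}
m_k(P)=\left\langle (Z+P)^{-k}\right\rangle,\qquad F(P)=\frac1{m_1(P)}.
\end{equation}
The trajectory stays in this range, because $Z+P(0)\ge\mathe^{Q(0)}$ and $P$
increases. The function $F$ is fixed by the initial data and does not involve
the rates. From $\mu_k=\mathe^{kQ}m_k$ and $m_k'=-km_{k+1}$ we obtain
\begin{equation}
\label{eq:closure}
q=\frac{\mathe^Q}{F(P)},\qquad
1+\frac{\sigma^2}{q^2}=F'(P),\qquad
F''=\frac{2\,(m_2^2-m_1m_3)}{m_1^3}.
\end{equation}
By the Cauchy--Schwarz inequality, $F''<0$ whenever $\rho(0)$ takes more than
one positive value. The second relation then determines $P$ from $\sigma/q$,
and the first determines $Q$. Hence the exact mean and variance form a closed
system of two equations.

%=====================================================================
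\textit{Hamilton's equations.}
Equations~(\ref{eq:QP}) are Hamilton's equations for $\rho_0P-\mathe^Q$. Set
$p=P/q$. Since $\ln q=Q-\ln F(P)$, we have
$dq\wedge dp=d\ln q\wedge dP=dQ\wedge dP$, so the change of variables is
canonical. This proves our main result.

\textit{In an infinite population, for every initial distribution not
concentrated at zero and every $\rho_0(\tau)$, the exact mean $q$ and the
momentum $p$ obey Hamilton's equations with}
\begin{equation}
\label{eq:H}
\HH=\rho_0(\tau)\,qp-q\,F(qp).
\end{equation}
\textit{The exact variance is $\sigma^2=q^2[F'(qp)-1]$. For constant rates,
$\HH$ is conserved.}

Written out, the equations are
\begin{equation}
\dot q=\rho_0q-q^2F'(qp),\qquad
\dot p=-\rho_0p+F(qp)+qp\,F'(qp),
\end{equation}
and the first is Eq.~(\ref{eq:mean}). Any single planar flow can be made
Hamiltonian locally, away from its fixed points. The statement here is
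stronger, because the same pair $(q,p)$ serves for all rates and all times.

The relation with $\HG$ is clearest when $\rho(0)$ is bounded away from zero
and is not constant. Choose $Q(0)$ and $P(0)$ so that $Z$ has mean zero and
variance one. If $S$ denotes the instantaneous standard deviation of $1/\rho$,
Eq.~(\ref{eq:QP}) gives
\begin{equation}
\label{eq:standard}
\mathe^{Q}=\frac1S,\qquad P=qp=\frac{\av{1/\rho}}{S},\qquad
\HH=\frac{\rho_0\av{1/\rho}-1}{S}.
\end{equation}
The conserved quantity can thus be read from the ensemble at any one time.

For a bounded variable, the Stieltjes transform $m_1$ equals its Jacobi
continued fraction whenever $-P$ lies outside the convex hull of the support
(Markov's theorem \cite{szego}). With $z_k=\av{Z^k}$, this gives
\begin{equation}
\label{eq:fraction}
\HH=qp(\rho_0-q)+\cfrac{q}{qp+z_3-\cfrac{z_4-z_3^2-1}{qp+\cdots}}\;.
\end{equation}
If $Z=\pm1$ with equal probabilities, then $z_3=0$, $z_4=1$ and $F(P)=P-1/P$.
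In that case $p=1/\sigma$ and $\HH=\HG$. The variables $\mathe^Q$ and
$P\mathe^{-Q}$ then become the linearizing coordinates found in
Ref.~\cite{CFH}.

This is the only fluctuating ensemble that the gaussian equations describe
exactly. Indeed, those equations say that both $x_\pm=q\pm\sigma$ solve
$\dot x=f(x)$. Suppose that they hold on an interval starting at $\tau=0$.
Taking $Q(0)=P(0)=0$, the identity $q=(x_++x_-)/2$ becomes
\begin{equation}
\left\langle\frac{\rho(0)}{1+P\rho(0)}\right\rangle
=\frac12\sum_\pm\frac{x_\pm(0)}{1+Px_\pm(0)}
\end{equation}
for all small $P\ge0$. Expanding in $P$ shows that $\rho(0)$ has the same
moments as two equal atoms at $x_\pm(0)$. Bounded distributions are determined
by their moments, which proves the claim.

The whole hierarchy is Hamiltonian as well. Under the normalization
(\ref{eq:standard}), a distribution is specified uniquely by $Q$, $P$ and the
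distribution of $Z$. The canonical bracket in $(Q,P)$ is then a Poisson
bracket on distributions, with Casimir invariants $z_3,z_4,\ldots$ Since
$\partial_Q\mu_k=k\mu_k$ and $\partial_P\mu_k=-kS\mu_{k+1}$, it reads
\begin{equation}
\label{eq:bracket}
\{\mu_j,\mu_k\}=jk\,S\,(\mu_{j+1}\mu_k-\mu_j\mu_{k+1}),\qquad
S^2=\mu_{-2}-\mu_{-1}^2,
\end{equation}
for all integers $j,k$. This bracket contains no epidemiological parameter,
and $\dot\mu_k=\{\mu_k,\HH\}$ is exactly Eq.~(\ref{eq:hierarchy}).

Broad ensembles also arise from the epidemic itself. Take constant rates with
$0<g<1$ and one initial case. By the theorem of Barbour, Chigansky and
Klebaner \cite{BCK}, the density at time $\rho_0^{-1}\ln N+\tau'$ converges in
distribution to $(\rho_0^{-1}+\mathe^{-\rho_0\tau'}/W)^{-1}$. Here $W=0$ with
probability $g$, and otherwise $W$ is exponential with mean $1/\rho_0$. This
is Eq.~(\ref{eq:QP}) with $Z=1/W$, $Q=\rho_0\tau'$ and $P=\mathe^Q/\rho_0$.
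An outbreak from one case is therefore the orbit $\HH=0$ of Eq.~(\ref{eq:H}),
with
\begin{equation}
\frac1{F(P)}=\rho_0^2\int_0^\infty\frac{w\,\mathe^{-\rho_0w}}{1+Pw}\,dw .
\end{equation}
Its limiting distribution is not a pair of atoms, so the gaussian equations
fail for it even at $N=\infty$.

%=====================================================================
\textit{Lagrangian.}
When $F''<0$, the Legendre transform of Eq.~(\ref{eq:H}) is regular. It gives
\begin{equation}
\mathcal L=p\dot q-\HH=q\,[F(P)-PF'(P)],\qquad
F'(P)=\frac{\rho_0q-\dot q}{q^2}.
\end{equation}
Under the normalization (\ref{eq:standard}), we have $qF=1/S$ and
$qPF'=\av{1/\rho}\av{\rho^2}/(qS)$. Therefore
\begin{equation}
\mathcal L=\frac{\mathrm{Cov}[\rho^2,1/\rho]}{qS}.
\end{equation}
For two equal atoms, $\mathcal L=-2q/P=-2\sigma$, which is the Lagrangian of
Ref.~\cite{NM}.

%=====================================================================
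\textit{Finite populations.}
A bracket that works for all rates, as Eq.~(\ref{eq:bracket}) does, requires
an infinite population. \textit{At finite $N$, no smooth Poisson bracket on an
open set of distributions of $n$ makes the master equation Hamiltonian for two
different values of $g$.}

To see this, use the coordinates $v_k=\av{\binom nk}$, $k=1,\ldots,N$.
Equation~(\ref{eq:generator}) and the identity
$n\binom nk=(k+1)\binom n{k+1}+k\binom nk$ give
$\dot v=(\Gamma/N-g\Lambda)v$, where $\Lambda=\mathrm{diag}(1,\ldots,N)$ and
\begin{equation}
(\Gamma v)_k=(k-1)(N-k+1)\,v_{k-1}+k(N+1-2k)\,v_k-k(k+1)\,v_{k+1}.
\end{equation}
Hamiltonian flows preserve the Poisson tensor $\Pi$. The matrices whose linear
flows preserve $\Pi$ form a Lie algebra, which by assumption contains $\Gamma$
and $\Lambda$. Using $[\Lambda,\Gamma]$ and $[\Lambda,[\Lambda,\Gamma]]$, we
find that it contains the upper, lower and diagonal parts of $\Gamma$
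separately.

Consecutive diagonal entries of $\Gamma$ differ by $N-1-4k$, and these numbers
are distinct. All entries next to the diagonal are nonzero. Linear
combinations of repeated commutators with the diagonal part therefore isolate
each matrix unit $E_{k,k+1}$ and $E_{k+1,k}$. These generate the traceless
matrices. Since $\mathrm{tr}\,\Lambda\ne0$, the algebra contains all matrices.

Now fix $v\ne0$, and let $X$ be a projector of rank $N-1$ with $Xv=0$.
Invariance at the point $v$ requires $X\Pi+\Pi X^{T}=0$. In an eigenbasis of
$X$, this multiplies each off-diagonal entry of $\Pi$ by $1$ or $2$. The
antisymmetric tensor $\Pi$ therefore vanishes, and it cannot generate the
dynamics.

Although the exact structure is lost, the error is small for a very long time.
From here on the rates are constant, with $0<g<1$. We fix $0<\eta<\rho_0$,
assume $\rho(0)\ge\eta$, and take $N$ large. The positive constants $c$ and
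$C$, and those implied by $O(\cdot)$, depend only on $g$, $\eta$ and the order
of the moment or expansion.

First, low densities are rare. For $\theta=g/(1-\eta)<1$, we have
$\GG\theta^n=(1-\theta)\,n\,(n/N-\eta)\,\theta^n\le N\theta^{\eta N}$. Thus
$\av{\theta^n}\le(1+N\tau)\theta^{\eta N}$, and Markov's inequality gives
\begin{equation}
\label{eq:tail}
\Pr[\rho(\tau)<\eta/2]\le(1+N\tau)\,\theta^{\eta N/2}.
\end{equation}
This is exponentially small for $\tau\le\mathe^{cN}$.

Next, take a sharp initial value $\rho(0)=x_0$, and let $x(\tau)\in[\eta,1]$
solve $\dot x=f(x)$ from $x_0$. Put $y=\rho-x$ and $M_k=\av{y^k}$. Since
$f(\rho)-f(x)=y(\rho_0-x-\rho)$,
\begin{equation}
\label{eq:Mk}
\dot M_k=k\av{y^k(\rho_0-x-\rho)}
+\sum_{j=2}^k\binom kj N^{1-j}\av{y^{k-j}[r_++(-1)^jr_-]}.
\end{equation}
We use the following form of Gronwall's inequality. If $Y(0)=0$ and
$\epsilon\ge0$ is constant, then
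\begin{equation}
\label{eq:gronwall}
\dot Y\le k\left(\frac{\dot x}{x}-\frac\eta2\right)Y+\epsilon
\quad\Longrightarrow\quad Y\le C\epsilon\min(\tau,1).
\end{equation}
It follows from the integrating factor $x^{-k}\mathe^{k\eta\tau/2}$. Because
$f'(x)=\dot x/x-x$, the same bound holds for $|Y|$ when
$\dot Y=kf'(x)Y+O(\epsilon)$.

Outside the event in Eq.~(\ref{eq:tail}), we have
$\rho_0-x-\rho\le\dot x/x-\eta/2$. Hence Eq.~(\ref{eq:gronwall}) applies to
$M_2$ with $\epsilon=O(N^{-1})$, and then to $M_4$ with
$\epsilon=O(N^{-2})$. For odd $k$, write $\rho_0-x-\rho=f'(x)-y$ to get
\begin{equation}
\dot M_1=f'(x)M_1-M_2,\qquad
\dot M_3=3f'(x)M_3-3M_4+\frac{3\av{yD}}{N}+\frac{\av f}{N^2}.
\end{equation}
Here $\av{yD}=D(x)M_1+O(M_2)$. Two more applications of
Eq.~(\ref{eq:gronwall}) yield
\begin{equation}
\label{eq:bounds}
M_1,\,M_2=O(N^{-1}),\qquad M_3,\,M_4=O(N^{-2}),\qquad\tau\le\mathe^{cN}.
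\end{equation}
In particular, $\av{\rho^k}=x^k+O(1/N)$. Averaging over $x_0$ gives the
following conclusion. \textit{For every initial distribution on $[\eta,1]$,
the Hamiltonian flow (\ref{eq:H}) reproduces each moment of the finite
population to $O(1/N)$, uniformly up to times $\mathe^{cN}$.}

%=====================================================================
\textit{Corrected canonical variables.}
For given rates, the finite size error in Hamilton's equations can be removed
order by order. Let $u=\rho_0/\rho-1$, which decays as $\mathe^{-\rho_0\tau}$
along the deterministic flow. We deform $u$ and $u^2$ into approximate
eigenfunctions $\phi_1$ and $\phi_2$ of $\GG$, in the spirit of Koopman
operator methods \cite{mezic}. Let $\lambda_1$ and $\lambda_2$ be their decay
rates, and define
\begin{equation}
\label{eq:dressed}
\begin{gathered}
A=\av{\phi_1},\qquad B=\av{\phi_2}-|A|^{\lambda_2/\lambda_1},\\
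\mathe^{Q_N}=\lambda_1B^{-\lambda_1/\lambda_2},\qquad
P_N=(1+A)\,B^{-\lambda_1/\lambda_2},\qquad
\HH_N=\lambda_1P_N-\mathe^{Q_N}.
\end{gathered}
\end{equation}

\textit{For every integer $K\ge1$, one can choose $\lambda_k=k\rho_0+O(1/N)$
and time-independent functions $\phi_k$, equal to $u^k+O(1/N)$ on $[\eta,1]$,
with the following property. For all initial distributions on $[\eta,1]$ with
$|\av u|\ge\eta$, and all $\tau\le K\ln N$,}
\begin{equation}
\label{eq:dressedeq}
\dot Q_N=\frac{\partial\HH_N}{\partial P_N}+O(N^{-K}),\qquad
\dot P_N=-\frac{\partial\HH_N}{\partial Q_N}+O(N^{-K}),
\end{equation}
\textit{and $\HH_N(\tau)=\HH_N(0)+O(N^{-K})$.}

Sharp initial conditions are included. For large $K$ the time window covers
the entire approach to the endemic state, since $u$ reaches the noise level
$N^{-1/2}$ at $\tau\approx\ln N/(2\rho_0)$. On any fixed distribution on
$[\eta,1]$ with nonzero variance, $Q_N$, $P_N$ and $\HH_N$ tend to the
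quantities in Eq.~(\ref{eq:standard}) as $N\to\infty$.

To prove the statement, expand
$\GG=f\partial_x+\sum_{i\ge1}N^{-i}\GG_i$, where
\begin{equation}
f\partial_x=-\rho_0u\,\partial_u,\qquad
\GG_i=\frac{r_++(-1)^{i+1}r_-}{(i+1)!}\,\partial_x^{\,i+1}.
\end{equation}
Insert $\phi_k=\sum_jN^{-j}\phi_{k,j}$ and
$\lambda_k=\sum_jN^{-j}\lambda_{k,j}$ in $\GG\phi_k=-\lambda_k\phi_k$,
starting from $\phi_{k,0}=u^k$ and $\lambda_{k,0}=k\rho_0$. Order $j\ge1$
requires
\begin{equation}
\rho_0(k-u\partial_u)\phi_{k,j}+\lambda_{k,j}u^k=-\psi,\qquad
\psi=\sum_{i=1}^{j}\GG_i\phi_{k,j-i}
+\sum_{i=1}^{j-1}\lambda_{k,i}\phi_{k,j-i}.
\end{equation}
By induction, $\psi$ is smooth for $u>-1$. Write
$\psi=\sum_{i=0}^k\psi_iu^i+u^{k+1}R(u)$ with $R$ smooth. A smooth solution is
\begin{equation}
\lambda_{k,j}=-\psi_k,\qquad
\rho_0\phi_{k,j}=u^k\int_0^uR(u')\,du'
-\sum_{i=0}^{k-1}\frac{\psi_iu^i}{k-i}.
\end{equation}

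Keep the terms with $j<J=5K+3$, and set $\phi_k=0$ for $\rho<\eta/4$. By
Taylor's theorem, $\GG\phi_k+\lambda_k\phi_k=O(N^{-J})$ for $\rho\ge\eta/2$.
Elsewhere it is $O(N)$, which contributes an exponentially small average by
Eq.~(\ref{eq:tail}). Since $A$ is bounded and $\lambda_2/\lambda_1$ is close
to $2$, it follows that
\begin{equation}
\label{eq:AB}
\dot A=-\lambda_1A+O(N^{-J}),\qquad \dot B=-\lambda_2B+O(N^{-J}).
\end{equation}

Initially $B=\mathrm{Var}[u]+O(1/N)$ and $\av{u^2}\ge\eta^2$. Multiplying
$\phi_2$ by $1+C/N$, with $C$ large, therefore ensures $B(0)\ge1/N$ and
preserves Eq.~(\ref{eq:AB}). As $\lambda_2\le2$, we get
$B\ge\frac12N^{-1-2K}$ for $\tau\le K\ln N$. Without its error terms,
Eq.~(\ref{eq:AB}) gives exactly $\dot Q_N=\lambda_1$,
$\dot P_N=\mathe^{Q_N}$ and $\dot\HH_N=0$. The derivatives of these three
quantities with respect to $A$ and $B$ are $O(B^{-2})=O(N^{2+4K})$. Each
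equation thus holds with an error $O(N^{-K-1})$, and integrating the last one
completes the proof.

The recursion is explicit. For $k=j=1$ it has
$\psi=(1+g)(1+u)^2/\rho_0-(1+u)$, so that
\begin{equation}
\lambda_1=\rho_0-\frac{1+3g}{\rho_0N}+O(N^{-2}).
\end{equation}
In the corrected variables, the Hamiltonian keeps its infinite population
form, with $\lambda_1$ in place of $\rho_0$.

%=====================================================================
\textit{Power law and relaxation.}
We now return to $\HG$, the quantity simulated in Ref.~\cite{NM}. Start from a
sharp value $x_0$ with $f(x_0)\ne0$. Equations~(\ref{eq:moments}) give
$q=x_0+O(\tau)$ and $\sigma^2=D(x_0)\tau/N+O(\tau^2)$. Hence, at any fixed $N$
and for any constant rates,
\begin{equation}
\label{eq:onset}
\HG\sim f(x_0)\sqrt{\frac{N}{D(x_0)\,\tau}}\qquad(\tau\to0).
\end{equation}
This is the observed power law, together with its amplitude.

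To follow $\HG$ at all times, keep $0<g<1$ and let $x_0\ge\eta$ and
$|x_0-\rho_0|\ge\eta$. Let $\omega$ be the smallest decay rate of the master
equation on the states $n\ge1$. Its inverse is the mean lifetime of the
quasi-stationary state \cite{nasellbook}. Define
\begin{equation}
\label{eq:s}
\Theta=\int_0^\tau\frac{D(x)}{f(x)^2}\,d\tau',\qquad V=f(x)^2\Theta,\qquad
s^2=\mathe^{-\omega\tau}
\left[\frac VN+\rho_0^2\,(1-\mathe^{-\omega\tau})\right].
\end{equation}
\textit{For all large $N$ and every $\tau>0$, the exact Markov chain
satisfies}
\begin{equation}
\label{eq:law}
\left|\HG-\frac{f(x)}{s}-2s\right|
\le C\,\frac{\ln N}{N}\left(\frac{|f(x)|}{s}+2s\right).
\end{equation}
For a growing outbreak, $x_0<\rho_0$, this is a relative error
$O(\ln N/N)$.

The function $V$ is the variance in van Kampen's linear noise approximation
\cite{vankampen}. The description of late times as a mixture of extinct and
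quasi-stationary realizations is also known for birth--death processes
\cite{CCM}. Equation~(\ref{eq:law}) needs finer control, because
$\HG=\dot q/\sigma+2\sigma$ involves a ratio of small quantities. It suffices
to prove, uniformly in $\tau$, that
\begin{equation}
\label{eq:goal}
\sigma^2=s^2\,[1+O(1/N)],\qquad
|\dot q-f(x)|\le C\,\frac{\ln N}{N}\,\left(|f(x)|+s^2\right).
\end{equation}

We begin with the deterministic quantities. Along $x(\tau)$ we have
$u=u_0\mathe^{-\rho_0\tau}$ with $|u_0|\ge\eta$, and
$f(x)=\rho_0^2u/(1+u)^2$. Thus $|f(x)|$ lies between two constant multiples of
$\mathe^{-\rho_0\tau}$. Direct integration gives
\begin{equation}
\Theta=\frac1{\rho_0^4}\left[\frac g{u^2}+\frac{1+5g}{u}
-(2+4g)\ln|u|-(1+g)u\right]_{u_0}^{u}.
\end{equation}
Hence $V=g+O(|u|)$. Also $\dot V=2f'(x)V+D(x)$ and $D(\rho_0)=2g\rho_0$, so
$\dot V=O(|f(x)|)$. Since $D(x)\ge g\eta$ and $|f'|\le2$, the same equation
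shows that $V\ge c\min(\tau,1)$.

We also need two spectral bounds. Put $a_1=1$, $a_{n+1}=a_n(1-n/N)/g$ and
$\pi_n=a_n/(gn)$. On functions with $h_0=0$, the operator $-\GG$ is symmetric
for the weights $\pi_n$, with quadratic form
\begin{equation}
\mathcal E(h)=\sum_{n=1}^Na_n(h_n-h_{n-1})^2 .
\end{equation}
The test function $h_n=1$ for $n\ge1$ gives
$\omega\le1/\sum_n\pi_n\le\mathe^{-cN}$, because $a_n$ grows geometrically for
$n\le\rho_0N/2$.

The sequence $a_n$ rises to a maximum at some $n_*$ and then falls. Every edge
between $n$ and $n_*$ therefore has weight at least $a_n\ge g\pi_n$. If
$h_{n_*}=0$, the Cauchy--Schwarz inequality along these edges gives
$\pi_nh_n^2\le(N/g)\,\mathcal E(h)$. Summing over $n$ and using the minimax
principle, we find that the second decay rate obeys $\omega'\ge g/N^2$.

Consider first $\tau\le T=N^4$. Here $s^2=(V/N)[1+O(1/N)]$, since
$\omega\tau\le\omega T\min(\tau,1)$. Equation~(\ref{eq:bounds}) gives
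$\kappa=M_3-3M_1M_2+2M_1^3=O(N^{-2})$ and $\av D=D(x)+O(1/N)$. Therefore
Eq.~(\ref{eq:var}) becomes
\begin{equation}
\label{eq:varerror}
\frac{d}{d\tau}\left(\sigma^2-\frac VN\right)
=2f'(x)\left(\sigma^2-\frac VN\right)+O(N^{-2}).
\end{equation}
By Eq.~(\ref{eq:gronwall}), $|\sigma^2-V/N|\le CN^{-2}\min(\tau,1)$. This is
the first part of Eq.~(\ref{eq:goal}).

For the second part, set $\delta=\dot q-f(x)$. Differentiating
Eq.~(\ref{eq:mean}) gives
\begin{equation}
\dot\delta=f'(x)\,\delta-2M_1\dot q-\frac{d\sigma^2}{d\tau}
=f'(x)\,\delta+O\!\left(\frac{|f(x)|}{N}+\frac1{N^2}\right).
\end{equation}
We have used $\dot q=f(x)+O(1/N)$, Eq.~(\ref{eq:varerror}) and
$\dot V=O(|f(x)|)$. The homogeneous equation is solved by $f(x)$, and
$\delta(0)=0$. Variation of constants yields
\begin{equation}
\label{eq:delta}
|\delta|\le C\left(\frac{\tau|f(x)|}{N}+\frac1{N^2}\right).
\end{equation}
Splitting at $\tau=2\rho_0^{-1}\ln N$ shows that
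$\tau|f(x)|\le C(|f(x)|\ln N+1/N)$. Moreover $1/N\le C(|f(x)|+s^2)$, because
$|f(x)|\ge c$ for $\tau\le1$ and $s^2\ge c/N$ for $1\le\tau\le T$. This proves
Eq.~(\ref{eq:goal}) up to time $T$.

For $\tau\ge T$, put $\zeta=\mathe^{-\omega\tau}$ and $n_0=Nx_0$. By the
spectral expansion, the probability of a state $n\ge1$ is a constant times
$\zeta$, plus a remainder bounded by
$\mathe^{-\omega'\tau}(\pi_n/\pi_{n_0})^{1/2}$. Since
$|\ln(\pi_n/\pi_{n_0})|\le CN\ln N$ and $(\omega'-\omega)T\ge gN^2/2$, the
remainder is at most $\zeta\mathe^{-N}$. Comparing with time $T$, we obtain
\begin{equation}
\av h_\tau=\zeta\left[\av h_T+O(\mathe^{-cN})\right]
\end{equation}
for $h=\rho$, $\rho^2$ and $f$, all of which vanish at $\rho=0$. The estimates
at time $T$ give $q_T=\rho_0+O(1/N)$ and $\sigma_T^2=g/N+O(N^{-2})$, and
Eq.~(\ref{eq:delta}) gives $\av f_T=O(N^{-2})$. Hence
\begin{equation}
\sigma^2=\zeta\left[\sigma_T^2+(1-\zeta)q_T^2+O(\mathe^{-cN})\right]
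=s^2\,[1+O(1/N)].
\end{equation}
Both $\dot q=\av f$ and $f(x)$ are $O(\zeta N^{-2})=O(s^2/N)$. This completes
the proof of Eqs.~(\ref{eq:goal}) and (\ref{eq:law}).

Equation~(\ref{eq:law}) gives $\HG$ a direct meaning. While
$|f(x)|\gg1/N$, it reduces to
\begin{equation}
\HG^{-2}\simeq\Theta(\tau)/N .
\end{equation}
For fixed $\tau$, the time at which the epidemic first reaches the level
$x(\tau)$ is asymptotically normal, with variance
$V/(Nf^2)=\Theta/N$ (Theorem 11.4.1 of Ref.~\cite{EK}). Thus $1/|\HG|$ is the
uncertainty in the timing of the outbreak. Timing errors accumulate
diffusively, which is why the exponent in Eq.~(\ref{eq:onset}) is $1/2$ for
all rates. The decay does not disappear in large populations:
$|\HG|/\sqrt N$ tends to the nonconstant function $\Theta^{-1/2}$.

At later times, Eq.~(\ref{eq:law}) gives
\begin{equation}
\HG\simeq
\begin{cases}
\rho_0^2u_0\sqrt{N/g}\;\mathe^{-\rho_0\tau}+2\sqrt{g/N},
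&1\ll\tau\ll1/(N\omega),\\[4pt]
2\rho_0\sqrt{\mathe^{-\omega\tau}(1-\mathe^{-\omega\tau})},
&\tau\gg1/(N\omega).
\end{cases}
\end{equation}
The first line is the exponential plus a constant proposed as a fit in
Ref.~\cite{NM}. Its relaxation time is $1/\rho_0$ to leading order in $N$. The
second line shows that the plateau is temporary. As realizations die out,
$\HG$ climbs to about $\rho_0$ at $\tau\simeq\omega^{-1}\ln2$, and then decays
with time constant $2/\omega$.

%=====================================================================
\textit{Conclusion.}
The Hamiltonian structure of the SIS model does not depend on the gaussian
closure. In an infinite population it holds exactly, for arbitrary initial
distributions and time-dependent rates, and all information about the
ensemble enters through one function $F$. At finite size no exact bracket
serves all rates. For given rates, however, a corrected Hamiltonian is
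conserved to any order in $1/N$ throughout the outbreak. The decay of the
gaussian Hamiltonian measures the growing uncertainty in the timing of the
epidemic. All results assume random mixing. The large-$N$ estimates also
require constant rates above threshold and an initially infected fraction
bounded away from zero, so they do not cover the critical window. Whether an
analogous exact structure exists on heterogeneous networks is not settled
here.

\end{document}
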